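\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Alt}{\operatorname{Alt}}
\def\K{\mathbb{K}}
\newcommand{\step}[1]{\vskip 2mm\noindent\textbf{#1}\ }
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Not}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Primitive spaces of bounded rank matrices:\\ the greatest dimension in every format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq p>r\geq 2$, and let $\K$ be a field with more than $r$ elements.
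By a theorem of Atkinson and Lloyd, spaces of matrices with rank at most $r$ are built from
primitive ones. De Seguins Pazzis asked for the greatest dimension of a primitive space of
$n$ by $p$ matrices with upper-rank $r$, as a function of $(n,p,r)$.

We find all the triples $(n,p,r)$ for which a primitive space exists.
When $r$ exceeds an absolute constant, we compute the greatest dimension exactly, for every $n$ and $p$.
Apart from two corrections that depend on the parity of $r$, it equals $r+1+\binom{r-t}{2}$, where
$t\geq 2$ is the least integer such that $n-r\leq\binom t2+1$.
For all $r$, we prove that the dimension is at most $r+\frac12\bigl(r+1-\sqrt{2(n-r)}\bigr)^2$.
\end{abstract}

\section{Introduction}

\subsection{The context}

Let $\K$ be a field. We write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices over $\K$, and
$\Mata_n(\K)$ for the space of $n$ by $n$ alternating matrices. The \textbf{upper-rank} of a linear subspace
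$V$ of $\Mat_{n,p}(\K)$ is the greatest rank of its elements. The spaces $RVS$, with $R$ and $S$ invertible, are
\textbf{equivalent} to $V$.

The study of spaces with a given upper-rank goes back to Dieudonn\'e and Flanders \cite{Flanders}.
Atkinson and Lloyd \cite{AL} showed that, up to rows and columns that are zero or unconstrained, it
reduces to the study of the following spaces.

\begin{Def}
A subspace $V$ of $\Mat_{n,p}(\K)$ with upper-rank $r$ is \textbf{primitive} when both $V$ and its transpose
have the following properties:
\begin{enumerate}[(i)]
\item the matrices have no common non-zero kernel vector;
\item their restrictions to any hyperplane form a space with upper-rank $r$.
\end{enumerate}
\end{Def}

At the end of his article on large spaces of bounded rank matrices \cite{dSP}, de Seguins Pazzis singles out
one problem as the main challenge of the theory: given $(n,p,r)$, find the greatest dimension of a primitive
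subspace of $\Mat_{n,p}(\K)$ with upper-rank $r$, provided that there is one.
For $n=p=r+1$ odd, he conjectures that the answer is given by $\Mata_{n}(\K)$.

The published results concern very unbalanced formats and small ranks. Assume that $\#\K>r$ and $n\geq p$.
Atkinson and Lloyd \cite{AL} proved that $n\leq\binom{r+1}{2}$. Atkinson \cite{Atkinson} described the primitive
spaces with $n>1+\binom r2$; they have dimension $r+1$. That range was roughly doubled in \cite{LLD2}.
There are classifications for $r\leq 3$ \cite{Atkinson,EH} and, over the complex numbers, for $r=4$ \cite{HL}.

\subsection{Main results}

\begin{Not}
For an integer $m\geq 1$, we denote by $\kappa(m)$ the least integer $t\geq 2$ such that $m\leq\binom t2+1$.
\end{Not}

Thus, if $m\geq 2$ and $t=\kappa(m)$, then $m\geq\binom{t-1}{2}+2$.
In the next three statements, $n\geq p>r\geq 2$ and $\#\K>r$. The characteristic is arbitrary.

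\begin{theo}[Existence theorem]\label{existence}
There is a primitive subspace of $\Mat_{n,p}(\K)$ with upper-rank $r$ if and only if:
\begin{enumerate}[(a)]
\item either $p=r+1$ and $n\leq\binom{r+1}{2}$;
\item or $p\geq r+2$ and $\kappa(n-r)+\kappa(p-r)\leq r$.
\end{enumerate}
\end{theo}

Here is our main result.

\begin{theo}[Dimension theorem]\label{main}
There is an absolute constant $r_0$ with the following property. Assume that $r\geq r_0$ and that $(n,p,r)$
satisfies (a) or (b). Set $t:=\kappa(n-r)$. Then the greatest dimension of a primitive subspace of
$\Mat_{n,p}(\K)$ with upper-rank $r$ equals
$$\begin{cases}
\binom{r+1}{2} & \text{if $r$ is even and $n=p=r+1$,}\\[1mm]
r+1+\binom{r-t-1}{2} & \text{if $r$ is odd, $p\geq r+2$ and $\kappa(p-r)=t$,}\\[1mm]
r+1+\binom{r-t}{2} & \text{in all the other cases.}
\end{cases}$$
\end{theo}

These dimensions are attained for every $r\geq 2$. The next upper bound also holds for every $r\geq 2$.
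As $\sqrt{2(n-r)}\geq t-2$, it differs from the above values by $O(r-t+1)$.

\begin{theo}[Uniform bound]\label{uniform}
Every primitive subspace $V$ of $\Mat_{n,p}(\K)$ with upper-rank $r$ satisfies
$$\dim V\leq r+\tfrac12\Bigl(r+1-\sqrt{2(n-r)}\Bigr)^2 .$$
\end{theo}

The first line of Theorem \ref{main} is the conjecture of \cite{dSP}. It is the easy case, and
Lemma \ref{descent} gives it for all even $r$. Our work concerns the other formats.

\begin{Rem}\label{small}
Some lower bound on $r$ is necessary in Theorem \ref{main}. The matrices
$$\begin{bmatrix}0&X&\lambda I_3\\-X&0&\mu I_3\\-\lambda I_3&-\mu I_3&0\end{bmatrix},
\qquad X\in\Mat_{3,3}(\K),\quad(\lambda,\mu)\in\K^2,$$
form a primitive space with upper-rank $6$: for $\lambda\neq0$ the kernel consists of the vectors
$(\mu y,-\lambda y,Xy)$, and likewise on the left. Its dimension is $11$, whereas the formula gives $10$.
Such block substitutions in $\Mata_3(\K)$ are used in \cite{HL}.
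\end{Rem}

\subsection{Main method}

We view $V$ as a trilinear form, and we treat the three numbers $\dim V-r$, $p-r$ and $n-r$ on an equal footing.
A matrix of rank $r$, together with a right and a left kernel vector, is a critical point of that form.
Each critical point gives a quadratic space of dimension $2r$, in which the three underlying spaces have
totally singular images. This is a reformulation of identities of Flanders, Atkinson and Lloyd.

We then impose vanishing at general critical points, one at a time, as in Castelnuovo's count of the quadrics
through a variety. The number of new conditions decreases at each step. If it decreases by exactly one, two of
the three spaces tend to have proportional coordinates along the critical locus. We call this a \textbf{link}.
A large link leaves little room in the quadratic space, and this is the source of the exact formula.

To show that links occur, we first prove the uniform bound and then examine the spaces that almost attain it.
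Here we borrow two more ideas from projective geometry: a count in the spirit of Clifford's theorem, and
projection from tangent spaces.

\subsection{Structure of the article}

Section \ref{basic} sets up the tools. The existence theorem and all the constructions are in
Section \ref{exsection}. The uniform bound is proved in Section \ref{unisection}, and the spaces that come
close to it are studied in Section \ref{nearsection}. The dimension theorem is obtained in Section \ref{mainsection}.

\section{Basic results}\label{basic}

\subsection{Extension of scalars}

\begin{lemma}\label{scalars}
Assume that $\#\K>r$. Let $V$ be a subspace of $\Mat_{n,p}(\K)$, and let $V'$ be its extension to an algebraic
closure. Then $V$ is primitive with upper-rank $r$ if and only if $V'$ is. For $V'$, condition (ii) means that
the kernels of the rank $r$ matrices span the source space.
\end{lemma}

\begin{proof}
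A non-zero homogeneous polynomial of degree at most $\#\K$ takes a non-zero value over $\K$.
Hence the vanishing of the minors of size $r$ or $r+1$, on $V$ or on its restriction to a hyperplane, is
unaffected by the extension. So is condition (i). A rank $r$ matrix loses rank on a hyperplane if and only if
the hyperplane includes its kernel. Finally, the linear forms that vanish on all those kernels are the constant
vectors in the row space of the generic matrix of $V$, and they form a subspace that is defined over $\K$.
\end{proof}

From now on, $\K$ is algebraically closed. Except in Section \ref{constructions}, $V$ is a primitive subspace of
$\Mat_{n,p}(\K)$ with upper-rank $r\geq2$. We no longer assume that $n\geq p$.

\subsection{Critical triples}

Set $A:=V$, $B:=\K^p$, $C:=\Mat_{1,n}(\K)$ and $T(x,y,z):=zxy$. The \textbf{excesses} are
$$e_A:=\dim A-r,\qquad e_B:=p-r,\qquad e_C:=n-r.$$
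Transposition swaps $B$ and $C$.
The product, in either order, of vectors from two of the three spaces is the linear form that they induce on the
third one. For instance $xy\in C^\star$ and $xz\in B^\star$. The product of two subspaces is the span of such
products. No non-zero vector has all its products equal to zero.

\begin{lemma}[Flanders, Atkinson and Lloyd \cite{Flanders,AL}]\label{FA}
\leavevmode
\begin{enumerate}[(a)]
\item Let $X$ be a variety of bilinear forms, and let $\beta\in X$ have the greatest rank in $X$. Every tangent
vector to $X$ at $\beta$ vanishes on the product of the left and right kernels of $\beta$.
\item Let $a\in A$ have rank $r$, and let $b\in B$ and $c\in C$ satisfy $ab=0$ and $ac=0$. For all $x\in A$, one has
$T(x,b,c)=0$, and $T(x,y,c)=0$ whenever $ay=xb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta$, or $a$, as an identity block bordered by zeros. Near that point, the Schur complement of the block
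vanishes on the variety. Its first-order term gives (a) and the first half of (b). Its second-order term along
the line $a+\K x$ gives the rest.
\end{proof}

Denote by $\Sigma$ the set of triples $P=(a,b,c)$ as in (b). It is a vector bundle over a dense open subset of
$A$, so it is irreducible. By Lemma \ref{scalars}, \emph{its projections span $A$, $B$ and $C$.}
We write $P'=(a',b',c')$ and $P_i=(a_i,b_i,c_i)$ for other points of $\Sigma$. \textbf{General} points are chosen
in a dense open subset of a power of $\Sigma$, which may depend on all the data fixed before them.

Fix $P\in\Sigma$. The $r$-dimensional spaces $E:=aB$ and $E':=aC$ are in duality through
$\langle ay,az\rangle:=T(a,y,z)$. We equip $E\oplus E'$ with the quadratic form
$(w,w')\mapsto\langle w,w'\rangle$, and we also denote its polar form by $\langle-,-\rangle$.
For $x\in A$, $y\in B$ and $z\in C$, set
$$\bar x:=(xb,xc),\qquad \bar y:=(ay,0),\qquad \bar z:=(0,az).$$
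By Lemma \ref{FA}, $\bar x$ belongs to $E\oplus E'$, and the images $\bar A$, $\bar B=E$ and $\bar C=E'$ are
totally singular. Moreover,
\begin{equation}\label{pairings}
\langle\bar x,\bar y\rangle=T(x,y,c),\qquad\langle\bar x,\bar z\rangle=T(x,b,z),\qquad
\langle\bar y,\bar z\rangle=T(a,y,z).
\end{equation}

\subsection{The descent lemma}

Let $U$ be a subspace of $A$, $B$ or $C$. We denote by $d(U)$ the dimension of $\bar U$ at a general point, so that
$d(U)\leq r$. Given general points $P_1,P_2,\dots$, we denote by $U_i$ the space of vectors of $U$ whose bar
vanishes at $P_1,\dots,P_i$. Then $\dim U_i-\dim U_{i+1}=d(U_i)$.

\begin{Def}
We say that $U$ is \textbf{tight} when $d(U)\geq2$ and $d(U_1)=d(U)-1$.
\end{Def}

\begin{lemma}[Descent lemma]\label{descent}
If $U\neq\{0\}$, then $d(U_1)\leq d(U)-1$. Consequently:
\begin{enumerate}[(a)]
\item $\dim U\leq\binom{d(U)+1}{2}$; in particular, $\dim V$, $n$ and $p$ are at most $\binom{r+1}{2}$;
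\item if $d(U)\leq h$ and $\dim U\geq\binom h2+2$, then $U$ is tight and $d(U)=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be general, and define $U_1$ by means of $P'$. If $U\subset A$, consider the linear forms
$T(-,b,c')$ and $T(-,b',c)$ on $U$. If $U\subset B$, consider $T(a,-,c')$ and $T(a',-,c)$. The case
$U\subset C$ follows by transposition. Neither form is zero, since the projections of $\Sigma$ span the three
spaces. By \eqref{pairings}, both factor through the bar at $P$ and vanish on $U_1$. Hence $d(U_1)<d(U)$.

Summing over $i$ gives (a). If $U$ is not tight, it gives $\dim U\leq\binom{d(U)}{2}+1$, and (b) follows.
\end{proof}

\subsection{Links}

If $U$ is tight, the two forms in the above proof are proportional. So there is a non-zero rational function
$\theta$ on $\Sigma\times\Sigma$ such that
\begin{align}
T(x,b,c')&=\theta(P,P')\,T(x,b',c)\quad\text{for all $x\in U$, if $U\subset A$;}\label{thetaA}\\
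T(a,y,c')&=\theta(P,P')\,T(a',y,c)\quad\text{for all $y\in U$, if $U\subset B$.}\label{thetaB}
\end{align}
Any non-zero vector of $U$ determines $\theta$. Hence \emph{two tight subspaces with a non-zero intersection have
the same function $\theta$.}
We denote by $L_\theta$ the space of all the vectors of $A$ that satisfy \eqref{thetaA}, or of all the vectors of $B$
that satisfy \eqref{thetaB}. We say that $\theta$ \textbf{splits} when $\theta(P,P')=\theta_1(P)\theta_2(P')$.

We regard $A^\star$, $B^\star$ and $C^\star$ as subspaces of the function field $\K(\Sigma)$. Then
\eqref{thetaA} reads $xb=\theta(P,-)\,xc$, and \eqref{thetaB} reads $ay=\theta(P,-)\,yc$. In particular, for $P$
general, a vector of $L_\theta$ has zero bar if and only if its product with $c$ is zero.

\begin{Def}
A \textbf{$(B,C)$-link of size $\sigma$} is a pair of $(\sigma+1)$-dimensional subspaces $M'\subset B^\star$ and
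$M\subset C^\star$ such that $M=\eta M'$ for some $\eta\in\K(\Sigma)$. We define $(A,C)$-links and $(A,B)$-links
in the same way.
\end{Def}

A link includes links of all the smaller sizes. Assume that $\theta$ splits and that $L$ is a non-zero subspace of
$L_\theta$. If $L\subset A$, then $(LC,LB)$ is a $(B,C)$-link, with $\eta=\theta_2$. Its size is at least $d(L)$,
because $c$ vanishes on the $d(L)$-dimensional space $Lb$ but not on $LB$. Likewise, if $L\subset B$, then
$(LC,LA)$ is an $(A,C)$-link of size at least $d(L)$.

\begin{lemma}[Splitting lemma]\label{split}
The function $\theta$ of a tight subspace $U$ of $B$ splits.
\end{lemma}

\begin{proof}
By Cramer's rule, a dense set of pairs $(a,c)$ is parametrized by a polynomial map
$\xi=(a,\zeta)\mapsto(a,c(a,\zeta))$ on an affine space $A\times\K^N$. Write $\theta=F/G$, with coprime polynomials
in $(\xi,\xi')$. Then $G$ divides $T(a',y,c)$ for all $y\in U$. For $\xi$ general, these are linear forms in $a'$ that
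span a space of dimension $d(U)\geq2$, so they have no common factor. Hence $G$ does not involve $\xi'$.
Symmetrically, $F$ does not involve $\xi$.
\end{proof}

\begin{lemma}[Link lemma]\label{link}
Let $(M',M)$ be a link of size $\sigma$, and set $h:=r-\sigma$.
\begin{enumerate}[(a)]
\item If it is a $(B,C)$-link, then for $a$ general the restriction of $M'$ to $\Ker a$ has dimension $1$.
The annihilator $B'\subset B$ of $M'$ satisfies $\dim B'=e_B+h-1$ and $d(B')=h$. Hence $e_B\leq\binom h2+1$.
The same holds for the annihilator $C'\subset C$ of $M$.
\item If it is an $(A,C)$-link, the annihilator $A'\subset A$ of $M'$ satisfies $\dim A'=e_A+h-1$ and $d(A')\leq h$.
Hence $e_A\leq\binom h2+1$. If moreover $A'$ is tight and $d(A')=h$, then $T(-,-,c)$ has rank $r$ for $P$ general.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(\eta f)(c)=\eta(P)f(b)$ for all $f\in M'$. Once $a$ is fixed, $b$ and $c$ vary independently, which
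gives the first claim. Hence $\dim(B'\cap\Ker a)=e_B-1$ and $d(B')=h$. The bound on $e_B$ follows from
Lemma \ref{descent}(a).

(b) Let $P$ be general, and let $f\in M'$ satisfy $f(a)=0$. The form $\eta f$ vanishes on the left kernel of $a$, so
$\eta f=ay_f$ for some $y_f\in B$. Every $x\in A$ lifts to a tangent vector to $\Sigma$ at $P$, whose component
$z\in C$ satisfies $az+xc=0$. Differentiating the identity $(\eta f)(c)=\eta(P)f(a)$ along that vector gives
$$\langle\bar x,\overline{y_f}\rangle=T(x,y_f,c)=-T(a,y_f,z)=-\eta(P)f(x).$$
Thus the vectors $\overline{y_f}$ form a $\sigma$-dimensional subspace $\Gamma$ of $\bar B$, which is orthogonal to
$\overline{A'}$ and meets $\bar A^\bot$ trivially. As $\bar A\subset\bar A^\bot$, the sum $\Gamma+\overline{A'}$ is direct and
totally singular. Hence $d(A')\leq r-\sigma$.

In the last situation, $\overline{A'}$ meets $\bar B^\bot$ trivially, by tightness. So $\overline{A'}$ and $\Gamma$ are
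orthogonal subspaces that avoid the two kernels of the pairing between $\bar A$ and $\bar B$. That pairing therefore has
rank at least $h+\sigma=r$.
\end{proof}

\section{Proof of the existence theorem}\label{exsection}

\subsection{The necessary conditions}

Lemma \ref{descent} gives $n\leq\binom{r+1}{2}$. The other condition is the following one.

\begin{prop}\label{rowcol}
If $e_B\geq2$ and $e_C\geq2$, then $\kappa(e_B)+\kappa(e_C)\leq r$.
\end{prop}

\begin{proof}
The spaces $B_1$ and $C_1$ are the two kernels of $a_1$. By Lemma \ref{FA}, $B_1C_1=\{0\}$, and hence
$d(B_1)+d(C_1)\leq r$. By symmetry, it suffices to prove that $\kappa(e_B)\leq d(B_1)$.

Assume the contrary. As $\dim B_1=e_B\geq2$, Lemma \ref{descent} shows that $d(B_1)\geq2$ and that $B_1$ is tight.
Two general choices of $B_1$ intersect in $B_2\neq\{0\}$, so they have the same function $\theta$. Since the spaces $B_1$ span
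$B$, we have $L_\theta=B$. By Lemma \ref{split}, there is an $(A,C)$-link with $M=AB=C^\star$. Then $a$ determines $c$ up
to a scalar, which contradicts $e_C\geq2$.
\end{proof}

\subsection{The constructions}\label{constructions}

The spaces below are defined over the prime field, so Lemma \ref{scalars} makes them available over every field with
more than $r$ elements. For a graph $G$, we denote by $\Alt(G)$ the space of alternating forms supported on its edges,
and by $|G|$ the number of edges.

\begin{prop}\label{examples}
There is a primitive subspace of $\Mat_{n,p}(\K)$ with upper-rank $r$:
\begin{enumerate}[(a)]
\item of dimension $r+1+\binom s2$, whenever $1\leq\ell\leq\min(s,r-s)$, $s-\ell$ is even,
$1\leq p-r\leq\binom\ell2+1$ and $1\leq n-r\leq\binom{r-s}{2}+1$;
\item of dimension $r+1$, whenever $3\leq p=r+1\leq n\leq\binom{r+1}{2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take a partition $I=I_0\sqcup I_1\sqcup I_2$ with $\#I_0=\ell+1$, $\#I_1=s-\ell$ and $\#I_2=r-s-\ell$.
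Choose a connected graph $G$ on $I_0$ with $|G|=p-r+\ell-1$. Choose a graph $H$ on $I_0\cup I_2$ with $|H|=n-s-1$ that
includes a Hamiltonian path with both ends in $I_0$. Let $G_0$ be the complete graph on $I_0\cup I_1$. Set
$$A:=\Alt(G_0)\oplus\K^{I_0\cup I_2},\quad B:=\Alt(G)\oplus\K^I,\quad C:=\Alt(H)\oplus\K^{I_0\cup I_1},$$
$$T\bigl((\alpha,x),(\beta,y),(\gamma,z)\bigr):=\alpha(y,z)+\beta(z,x)+\gamma(x,y),$$
where each form ignores the coordinates outside its vertex set. The three dimensions are $r+1+\binom s2$, $p$ and $n$.
As no graph has an isolated vertex, no non-zero vector has all its products equal to zero.

Call $(\alpha,x)$ \emph{good} if $x$ has no zero coordinate and $\alpha$ is non-degenerate on $\K^{I_1}$. This is a dense
condition because $s-\ell$ is even. Let us compute the kernel of a good element. Since $H$ is connected, the equations
indexed by $\gamma$ say that $y=\lambda x$ on $I_0\cup I_2$, for some scalar $\lambda$. The other equations read
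$\alpha(y,-)+\beta(-,x)=0$. Those indexed by $I_1$ determine the remaining coordinates of $y$ from $\lambda$.
Then $\alpha(y,-)$ is a form on $\K^{I_0}$ that vanishes at $x$. Since $G$ is connected, $\beta\mapsto\beta(-,x)$ maps onto
the $\ell$-dimensional space of such forms. The kernel thus has dimension $1+|G|-\ell=p-r$, and the upper-rank is $r$.

It remains to see that the kernels span. Let $v\in\K^I$ have no zero coordinate, and let $x$ and $z$ be its restrictions.
Any linear form on $\K^{I_0\cup I_1}$ that vanishes at $z$ equals $\alpha(z,-)$ for some $\alpha$ such that $(\alpha,x)$ is
good. Hence $(\beta,v)$ lies in the kernel of a good element, whatever $\beta$ is, and these vectors span $B$.
Likewise, $(\gamma,z)$ lies in the left kernel of a good element as soon as $\gamma(x,-)$ vanishes on $\K^{I_2}$.
With $\gamma=0$ we obtain the second summand of $C$. We can also take $\gamma_{ij}=f_{ij}/(v_iv_j)$, where $f$ is the unit
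flow along the Hamiltonian path or along a cycle of $H$. Every edge is used by such a flow, and the functions
$1/(v_iv_j)$ are linearly independent. So these forms span $\Alt(H)$.

(b) This is the classical example \cite{Atkinson}. Take $A=B=\K^{r+1}$, $C=\Alt(H)$ and $T=\gamma(x,y)$, where $H$ has $n$
edges and includes a Hamiltonian cycle. The kernel of a general $x$ is $\K x$, and the left kernels span $C$ by the
argument with cycles.
\end{proof}

\begin{cor}\label{attained}
Let $n\geq p>r\geq2$ satisfy (a) or (b) of Theorem \ref{existence}. Then the dimension given in Theorem \ref{main} is
attained by a primitive space.
\end{cor}

\begin{proof}
In the first case of Theorem \ref{main}, take $\Mata_{r+1}(\K)$. In the second one, $2t<r$, and we take $s=r-t-1$ and
$\ell=t$. In the third one, set $s:=r-t$. If $s\leq1$, then $p=r+1$ and we use Proposition \ref{examples}(b).
If $2\leq s\leq t$, take $\ell=s$. If $s>t$, take $\ell\in\{t-1,t\}$ with the parity of $s$. The inequality
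$p-r\leq\binom\ell2+1$ could then only fail in the second case of Theorem \ref{main}.
\end{proof}

This completes the proof of Theorem \ref{existence}.

\section{Proof of the uniform bound}\label{unisection}

Denote by $X\subset C$ the closure of the projection of $\Sigma$. Set $T_c:=T(-,-,c)$, and write its rank at a general
point of $X$ as $r-g$. By \eqref{pairings}, the space $\bar B\cap\bar A^\bot$ has dimension $g$ at a general point.
The pairs $(a,c)$ form a variety of dimension $\dim A+\dim C-r$, and its fiber over $c$ lies in a kernel of $T_c$. Hence
\begin{equation}\label{codimX}
\codim X\leq g.
\end{equation}

For a subspace $U$ of $A$ or $B$, set $u(U):=\dim Uc$, with $c$ general. For a real number $u\geq0$, set
$$\Phi(u):=\begin{cases}(g+1)u&\text{if $u\leq g+1$,}\\
\frac12u(u+1)+\frac12g(g+1)&\text{if $u\geq g+1$.}\end{cases}$$
This function is continuous, with slope at least $g+1$. Set $\Lambda(u):=u+\frac{g+1}{2}-\sqrt{2\Phi(u)}$. Then
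\begin{equation}\label{loss}
\Lambda(u)=\Bigl(\sqrt u-\sqrt{\tfrac{g+1}{2}}\Bigr)^2\ \text{ if $u\leq g+1$},\qquad
\Lambda(u)\geq\frac g{12}\ \text{ if $u\geq g+1$}.
\end{equation}
Indeed, in the second case $(u+\frac{g+1}{2})^2-2\Phi(u)\geq ug/4$ and $u+\frac{g+1}{2}+\sqrt{2\Phi(u)}\leq3u$.

\begin{lemma}\label{Phi}
Every subspace $U$ of $A$ or $B$ satisfies $u(U)\leq d(U)\leq u(U)+g$ and $\dim U\leq\Phi(u(U))$.
\end{lemma}

\begin{proof}
The kernel $N$ of the natural surjection $\bar U\to Uc$ lies in $\bar B\cap\bar A^\bot$, which gives the first claim.
Replace $U$ with the space $U_1$ defined by $P'$. The new space $Uc$ is annihilated by $b'$ or by $a'$, and the new
space $N\subset C^\star$ is annihilated by $c'$. Hence each of them shrinks unless it is zero. With $u:=u(U)$, we obtain
$$\dim U\leq\sum_{i=0}^{u-1}\bigl(u-i+\max(g-i,0)\bigr)=\Phi(u).\qedhere$$
\end{proof}

\begin{lemma}[Separation lemma]\label{separation}
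Let $P_0$ be general. There are subspaces $A^\circ\subset A$ and $B^\circ\subset B$ of the two kernels of $T_{c_0}$, and real
numbers $\mu,\nu\geq0$, such that $A^\circ B^\circ=\{0\}$,
$$\dim A-(r-g)=\dim A^\circ+(g+1)\mu,\qquad\dim B-(r-g)=\dim B^\circ+(g+1)\nu,$$
and $u(A^\circ)+u(B^\circ)+\mu+\nu\leq r-g$.
\end{lemma}

\begin{proof}
Let $A^1$ and $B^1$ be the kernels of $T_{c_0}$, and set $J:=A^1B^1$. By Lemma \ref{FA}(a) and \eqref{codimX},
$j:=\dim J\leq g$. Set
$$A^\circ:=\{x\in A^1:\ xB^1=0\},\qquad B^\circ:=\{y\in B^1:\ A^1y=0\},$$
and define $\mu$ and $\nu$ by the two equalities. Let $\rho$ be the rank of $T_c$ on $A^1\times B^1$, for $c$ general.
We have $u(A^1)\geq u(A^\circ)+\rho$, $u(B^1)\geq u(B^\circ)+\rho$ and $\rho\geq u(A^1)+u(B^1)-(r-g)$. Hence
$u(A^\circ)+u(B^\circ)+\rho\leq r-g$, and it suffices to prove that $\mu+\nu\leq\rho$.

General points $c_1,\dots,c_j$ induce a basis of $J^\star$. For $0\leq i\leq j$, set
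\begin{align*}
A^{[i]}&:=\{x\in A^1:\ T(x,B^1,c_l)=0\text{ for all }l\leq i\},\\
B^{[i]}&:=\{y\in B^1:\ T(A^1,y,c_l)=0\text{ for all }l>i\}.
\end{align*}
Then $A^{[i]}B^{[i]}=\{0\}$. So, for $c$ general, the ranks of $T_c$ on $A^{[i]}\times B^1$ and on $A^1\times B^{[i]}$ add up to
at most $\rho$. The first rank is $\dim A^{[i]}/A^{[i+1]}$ if $i<j$, and the second one is $\dim B^{[i]}/B^{[i-1]}$ if $i>0$.
Since $A^{[j]}=A^\circ$ and $B^{[0]}=B^\circ$, summing over $i$ yields $(g+1)(\mu+\nu)\leq(j+1)\rho$.
\end{proof}

Set $u':=u(A^\circ)+\mu$ and $u'':=u(B^\circ)+\nu$. The two lemmas give $e_A\leq\Phi(u')$ and $e_B\leq\Phi(u'')$, while
\begin{equation}\label{sum}
\sqrt{2\Phi(u')}+\sqrt{2\Phi(u'')}=r+1-(r-g-u'-u'')-\Lambda(u')-\Lambda(u'').
\end{equation}
The three subtracted terms are non-negative. Applying this to the transpose of $V$ proves Theorem \ref{uniform}.

\section{Spaces that are close to the uniform bound}\label{nearsection}

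All the implied constants are absolute. Our goal is the following result.

\begin{prop}\label{near}
Assume that $r$ is large enough, that $e_A\geq0$, and that
$$\sqrt{2e_A}+\sqrt{2e_B}\geq r-4.$$
Let $Z\in\{A,B\}$ satisfy $e_Z\geq r^2/9$; at least one of them does. Then there is a split function $\theta$ such that
$L:=L_\theta\subset Z$ has the following properties:
\begin{enumerate}[(a)]
\item every tight subspace of $Z$ with codimension at most $r+1$ is included in $L$;
\item if $k\geq0$ is an integer and $e_Z\geq\binom k2+2$, then $d(L)\geq k$.
\end{enumerate}
\end{prop}

By \eqref{loss} and \eqref{sum}, the hypothesis forces $g$ to be either bounded or close to $r/2$. To discard the second
possibility, we use the fact that the projection of $\Sigma$ is dense in $A$.

\subsection{Sweeping the left kernels}

For a subspace $J$ of $C^\star$, let $X_J\subset J^\star$ be the closure of the image of $\Sigma$ under $P\mapsto c_{|J}$.
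It is an irreducible cone that spans $J^\star$, and we denote its dimension by $\tau(J)$. For a subspace $\Pi$ of $A$ that
contains a rank $r$ matrix, define the irreducible cone $X_{J,\Pi}$ in the same way from the triples with $a\in\Pi$.
Denote its span by $S_J(\Pi)$. By Lemma \ref{FA},
\begin{equation}\label{kill}
\text{if $\Pi y=\{0\}$ and $xy\in J$, then $S_J(\Pi)$ vanishes at $xy$.}
\end{equation}

\begin{lemma}\label{sweep}
Let $\Pi$ be spanned by $i\geq1$ general vectors of $A$.
\begin{enumerate}[(a)]
\item One has $\dim X_{J,\Pi}\geq\min(i,\tau(J))$. In particular $S_J(\Pi)=J^\star$ if $i\geq\tau(J)$.
\item If $i=m+j$ with $m\geq1$, $j\geq 0$ and $mj\geq\dim J$, and if $\tau_0\geq\max(m,\tau(J))$, then
$\dim S_J(\Pi)\geq\frac m{\tau_0}\dim J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We can assume that $J\neq\{0\}$, and then the case $i=1$ is clear. If adding a general vector to $\Pi$ does not
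increase the dimension of $X_{J,\Pi}$, then it does not change that irreducible variety. The latter then contains the
image of a general point of $\Sigma$, so it equals $X_J$.

(b) We use induction on $j$. If $\tau(J)\leq m$, which covers the case $j=0$, apply (a). Otherwise, write
$\Pi=\K a_1+\Pi'$, with $P_1$ general. Let $J'\subset J$ be the annihilator of the tangent space to $X_J$ at the image of
$P_1$. Then $\dim J'=\dim J-\tau(J)\leq m(j-1)$ and $\tau(J')\leq\tau(J)$, and we can take $\Pi'$ general with respect to $J'$.
The space $S_J(\Pi)$ includes the tangent space to $X_{J,\Pi}$ at the image of $P_1$, which annihilates $J'$ and has dimension
at least $m$. Moreover, the restriction of $S_J(\Pi)$ to $J'$ includes $S_{J'}(\Pi')$. Hence
$\dim S_J(\Pi)\geq m+\frac m{\tau_0}\dim J'\geq\frac m{\tau_0}\dim J$.
\end{proof}

\begin{lemma}\label{dominant}
There are integers $u_A,u_B\geq0$ such that $u_A+u_B\leq r-g$,
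$$e_A\leq\Phi(u_A)+O(r^{3/2})\quad\text{and}\quad e_B\leq\tfrac12u_B(u_B+g)+O(r^{3/2}).$$
\end{lemma}

\begin{proof}
Set $q:=\lceil\sqrt r\rceil$.

\step{Step 1: There are subspaces $A^\bullet$ and $B^\bullet$ with codimension $O(qr)$ and zero product.}
Start from the kernels $A^1$ and $B^1$ of $T_{c_0}$, whose product $J$ has dimension at most $g\leq r$. As long as
$\tau(J)>q$, replace the two current spaces with the kernels of the restriction of a general $T_c$ to them, and replace $J$
with their new product. That restriction depends linearly on $c_{|J}$. By Lemma \ref{FA}(a), applied to $X_J$, each
replacement lowers $\dim J$ by more than $q$. So there are at most $q$ replacements, and each one costs at most $r$
dimensions on each side. At the end, let $A^\bullet$ be the first space, and let $B^\bullet$ be the intersection of the
second one with the kernels of $q$ general matrices of $A$. By Lemma \ref{sweep}(a) and \eqref{kill},
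$A^\bullet B^\bullet=\{0\}$.

\step{Step 2: A subspace of $B^\bullet$ whose range has small corank.}
Some $i<q$ satisfies $d(B_i^\bullet)-d(B^\bullet_{i+1})\leq q$. Set $U:=B_{i+1}^\bullet$, $W:=AU$, $u_A:=u(A^\bullet)$ and
$u_B:=u(U)$. Since $A^\bullet U=\{0\}$, we have $u_A+u_B\leq r-g$. The bound on $e_A$ follows from Lemma \ref{Phi}.
Applying Lemma \ref{FA}(a) to the restrictions to $B_i^\bullet$ gives $W\subset a_{i+1}B_i^\bullet$. Hence $\dim W\leq r$ and
$$\dim W\leq d(U)+q\leq u_B+g+q.$$
Consider the pairs $(x,z)\in A\times X_W$ such that $z$ vanishes on $xU$ and induces a form of the greatest rank $u_B$ on
$A\times U$. They form an irreducible variety of dimension $\tau(W)+\dim A-u_B$. This variety dominates $A$, since it
contains the image of a general point of $\Sigma$. Its general fiber over $A$ has dimension at most $\dim W-d(U)\leq q$.
Hence $\tau(W)\leq\tau_0:=u_B+q$.

\step{Step 3: The dimension of $U$.}
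By \eqref{kill} and Lemma \ref{sweep}(b),
$$d(U_{m+q})\leq\Bigl(1-\frac m{\tau_0}\Bigr)\dim W\qquad\text{for }q\leq m\leq\tau_0.$$
Summing over $m$, we find $\dim U\leq2qr+\frac12\tau_0\dim W$. As $U$ has codimension $O(qr)$ in $B$, the bound on $e_B$
follows.
\end{proof}

\subsection{Proof of Proposition \ref{near}}

\step{Step 1: $g\leq60$.}
The three subtracted terms in \eqref{sum} are at most $5$. Assume that $g>60$. By \eqref{loss}, both $u'$ and $u''$ equal
$g/2+O(\sqrt r)$, and hence $g=r/2+O(\sqrt r)$. Then $\sqrt{2e_A}$ and $\sqrt{2e_B}$ are at most $r/2+O(\sqrt r)$, so the
hypothesis shows that $e_A$ and $e_B$ equal $r^2/8+o(r^2)$. In Lemma \ref{dominant}, we deduce successively that
$u_A\geq r/4-o(r)$, that $u_B\leq r/4+o(r)$, and that $e_B\leq\frac3{32}r^2+o(r^2)$. This is absurd for large $r$.

\step{Step 2: The spaces $A^\circ$ and $B^\circ$.}
Lemmas \ref{Phi} and \ref{separation} now give
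$$\sqrt{2e_A}\leq u(A^\circ)+O(1+\sqrt\mu),\qquad\sqrt{2e_B}\leq u(B^\circ)+O(1+\sqrt\nu).$$
Adding these inequalities, we find $\mu+\nu=O(1)$. Therefore, for both $Z=A$ and $Z=B$,
$$\dim Z^\circ=e_Z+O(1)\quad\text{and}\quad d(Z^\circ)=\sqrt{2e_Z}+O(1),$$
and moreover $d(A^\circ)+d(B^\circ)=r+O(1)$.

\step{Step 3: A tight subspace.}
Assume from now on that $e_Z\geq r^2/9$, and set $d:=d(Z^\circ)$. Then $d\geq r/3$ and
$\dim Z^\circ\geq\binom{d+1}{2}-O(r)$. If $i\leq d/4$ and none of $Z_0^\circ,\dots,Z^\circ_{i-1}$ is tight, then
$d(Z_l^\circ)\leq d-l-i$ for $i\leq l\leq d-i$, so that $\dim Z^\circ\leq\binom{d+1}{2}-id/2$. Hence $U:=Z_i^\circ$ is tight
for some $i=O(1)$. It has codimension $O(r)$ in $Z$, and $d(U)=d+O(1)$ by Lemma \ref{descent}(a). Let $\theta$ be its
function.

\step{Step 4: $\theta$ splits.}
If $Z=B$, this is Lemma \ref{split}. Assume that $Z=A$. Take two new general points $P_1$ and $P_2$, and set $F_k:=Uc_k$
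and $\eta_k:=\theta(P_k,-)$. Then $\dim F_k=d(U)$, and $(F_k,\eta_kF_k)$ is a $(B,C)$-link. The space $F_1+F_2$ vanishes on
$B^\circ$. By Lemma \ref{link}(a), a subspace of it with codimension at most $2$ also vanishes on $\Ker a$, for $a$ general.
Hence $\dim(F_1+F_2)\leq r-d(B^\circ)+2=d+O(1)$, and
$$\dim(F_1\cap F_2)\geq d-O(1).$$
For $f\in F_1\cap F_2$, both $\eta_1f$ and $\eta_2f$ belong to $C^\star$. So $\omega:=\eta_1/\eta_2$ is a rational function on $X$.
Assume that it is not constant, and let $c$ be general in $X$. Whenever $(\eta_2f)(c)=0$, the linear form
$$\eta_1f-\omega(c)\,\eta_2f=(\omega-\omega(c))\,\eta_2f$$
vanishes to the second order on $X$ at $c$. It depends injectively on $f$. Hence $\codim X\geq d-O(1)$, which contradicts
\eqref{codimX} and Step 1. So $\eta_1/\eta_2$ is constant, and $\theta$ splits.

\step{Step 5: Conclusion.}
Set $L:=L_\theta$. As $\dim Z\geq r^2/9$, any subspace with codimension $O(r)$ has a non-zero intersection with $U$.
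If it is tight, it is therefore included in $L$. This proves (a).

Repeat the construction of $U$ with new points $P_0,\dots,P_i$, general with respect to $L$. The new space $U$ is
included in $L$. Since $Uc_0=\{0\}$, the bar of each of its vectors vanishes at $P_0$, as well as at $P_1,\dots,P_i$.
By Lemma \ref{descent}, $d(U)\leq d(L)-i-1$. Hence
$$e_Z\leq i\,d(U)+\binom{d(U)+1}{2}+O(1)\leq\binom{d(L)}{2}+O(1).$$
In particular $d(L)\geq r/3$. If $k>d(L)$, then $\binom k2\geq\binom{d(L)}{2}+r/3>e_Z$. This proves (b). \qed

\section{Proof of the dimension theorem}\label{mainsection}

Throughout this section, $r$ is large enough. By Corollary \ref{attained}, only the upper bounds remain to be proved.
The first one is in Lemma \ref{descent}. The other two follow from the three propositions below, applied to $V$ or to its
transpose. When checking the hypothesis of Proposition \ref{near}, we use the inequality $\sqrt{2\binom k2}\geq k-1$.

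\subsection{The general case}

\begin{prop}\label{stair}
If $e_B\geq2$ and $t=\kappa(e_B)$, then $e_A\leq\binom{r-t}{2}+1$.
\end{prop}

\begin{proof}
We have $t\leq r$ and $e_B\geq\binom{t-1}{2}+2$. Assume that $e_A\geq\binom{r-t}{2}+2$. Then Proposition \ref{near} applies.

\step{Case 1: $e_A\geq r^2/9$.}
Then $d(L)\geq r-t$, so there is a $(B,C)$-link of size $r-t$. In Lemma \ref{link}(a), we have $d(B')=t$ and
$\dim B'=e_B+t-1\geq\binom t2+2$. Thus $B'$ is tight. By Lemma \ref{split}, there is an $(A,C)$-link of size $t$, and
Lemma \ref{link}(b) gives a contradiction.

\step{Case 2: $e_B\geq r^2/9$.}
Then there is an $(A,C)$-link of size $t-1$. Set $h:=r-t+1$. In Lemma \ref{link}(b), we have
$\dim A'=e_A+h-1\geq\binom h2+2$, so $A'$ is tight with $d(A')=h$. Hence $g=0$, and $X=C$ by \eqref{codimX}.
The forms $T(-,-,z)$, for $z\in C$, now make up a space with upper-rank $r$. It is primitive, because for $P$ general the two
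kernels of $T_c$ contain $a$ and $b$. Proposition \ref{rowcol}, applied to that space, yields $\kappa(e_A)\leq r-t$.
This is again a contradiction.
\end{proof}

\subsection{The case $n=p=r+1$}

\begin{prop}
If $e_A\geq\binom{r-2}{2}+2$, then $V$ is equivalent to a subspace of $\Mata_{r+1}(\K)$. In particular, $r$ is even.
\end{prop}

\begin{proof}
By Proposition \ref{stair} and transposition, $n=p=r+1$. Take $L\subset A$ from Proposition \ref{near}.
If $A$ is not tight, then $d(A_1)\leq r-2$, while $\dim A_1\geq e_A$, so $A_1$ is tight. In any case $A_1\subset L$ for
$P_1$ general. As $a_1\in A_1$, it follows that $L=A$.

Hence $(B^\star,C^\star)$ is a link, through which we identify $C$ with $B$ so that $c=\theta_2(P)\,b$.
The identity $\theta(P,P')\theta(P',P)=1$ shows that $\theta_1\theta_2$ is a constant $\varepsilon=\pm1$.
Then \eqref{thetaA} says that every $x\in A$ is an $\varepsilon$-symmetric form. Moreover $T(x,b,b)=0$ on a spanning set of
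vectors $b$. So the forms are alternating, unless $\varepsilon=1$ and the characteristic is not $2$. In that last case, since
$\bar A$ is totally singular, $Ab$ is totally isotropic for the non-degenerate symmetric form that $a$ induces on $E$.
Then $d(A)\leq r/2$, which contradicts Lemma \ref{descent}(a).
\end{proof}

\subsection{The parity obstruction}

\begin{prop}
Assume that $r$ is odd, that $e_B,e_C\geq2$, and that $\kappa(e_B)=\kappa(e_C)=t$. Then $e_A\leq\binom{r-t-1}{2}+1$.
\end{prop}

\begin{proof}
Assume the contrary. By Proposition \ref{rowcol}, $2t<r$. So Proposition \ref{near} applies with $Z=A$, and
$d(L)\geq r-t-1$. Consider the link $(M',M):=(LC,LB)$, its size $\sigma\geq d(L)$, and the objects $h=r-\sigma$, $B'$ and
$C'$ of Lemma \ref{link}(a). That lemma gives $h\geq t$, so $h\in\{t,t+1\}$. Moreover,
\begin{equation}\label{dimB}
\dim B',\ \dim C'\ \geq\ \binom t2+2+(h-t).
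\end{equation}

\step{Step 1: $d(L)=\sigma$, and if $h=t+1$ then no tight subspace $Y$ of $B$ or $C$ has $d(Y)\geq t$.}
Such a subspace yields an $(A,C)$-link or an $(A,B)$-link of size $t$. The corresponding space $A'$ has dimension at least
$\binom{r-t}{2}+2$, so it is tight with $d(A')=r-t$. Then $A'\subset L$, and $d(L)\geq r-t$. If $h=t$, this applies to
$Y=B'$, by \eqref{dimB}. If $h=t+1$, then $d(L)=\sigma=r-t-1$, so there is no such subspace.

\vskip 2mm
For $x\in A$, let $D(x):B'\to(C')^\star$ be the induced map. Let $\rho$ be the rank of $D(a)$ for $a$ general.

\step{Step 2: $\rho$ is odd.}
Let $P$ be general. By Step 1, $Lb=M\cap c^\bot$ and $Lc=M'\cap b^\bot$ have dimension $\sigma$. Comparing dimensions, we
find $\overline{B'}=(Lc)^\bot$ in $E$ and $\overline{C'}=(Lb)^\bot$ in $E'$. Set $\ell:=\dim\bigl(Lb\cap(Lc)^\bot\bigr)$.
Then $\rho=h-\ell$. On the other hand, the form $(\bar x,\bar x')\mapsto\langle xb,x'c\rangle$ on $\bar L$ is alternating,
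with rank $\sigma-\ell$. Hence $\rho\equiv h+\sigma=r\pmod2$.

\step{Step 3: $t=2$ and $h=\rho=3$.}
Every subspace $Y$ of $B'$ satisfies
\begin{equation}\label{dY}
d(Y)\leq h-\rho+\dim D(a)Y\qquad\text{for $a$ general.}
\end{equation}
By \eqref{dimB}, Lemma \ref{descent} and Step 1, its codimension in $B'$ is:
\begin{itemize}
\item at least $2$ if $d(Y)\leq h-1$;
\item at least $3$ if $h=t+1$ and $d(Y)\leq t-1$;
\item at least $h+1$ if $d(Y)\leq t-2$.
\end{itemize}
The same holds in $C'$. Set $Y(a_1):=\Ker D(a_1)$, which has codimension $\rho\leq h$. By Lemma \ref{FA}(a), $D(a)$ pairs
the two kernels of $D(a_1)$ trivially. So its ranks on those kernels add up to at most $\rho$. Transposing if necessary,
we can assume that $w:=\dim D(a)Y(a_1)\leq(\rho-1)/2$. By \eqref{dY}, $d(Y(a_1))\leq h-(\rho+1)/2$.
The first point above excludes $\rho=1$. The third one then forces $\rho=3$, $h=t+1$ and $w=1$.

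Set $Y:=Y(a_1)\cap Y(a_2)$, which has codimension $4$. By Lemma \ref{FA}(a), $D(A)Y$ is included in the line
$D(a_2)Y(a_1)$. Assume that it equals that line. Since $w=1$, the line then includes $D(A)Y(a_1)$, and symmetrically it
includes $D(A)Y(a_2)$. By \eqref{dY}, the space $Y(a_1)+Y(a_2)$, of codimension $2$, contradicts the second point.
Hence $D(A)Y=\{0\}$ and $d(Y)\leq t-2$. The third point gives $h\leq3$, as claimed.

\step{Step 4: The final contradiction.}
Now $\dim B'=\dim C'=4$ and $\ell=0$. For $a$ general, $\Ker D(a)$ is the line $B'\cap\Ker a$. The span $Y$ of these lines
satisfies $d(Y)=\dim Y-1$. By Lemma \ref{descent}, $\dim Y\geq3$, and if $\dim Y=3$ then $Y$ is tight, contrary to Step 1.
So $Y=B'$. Likewise, the left kernels of the maps $D(a)$ span $C'$.

The two kernels of $D(a)$ are spanned by non-constant vectors of coprime homogeneous polynomials in $a$. The product of
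these vectors divides the adjugate of $D(a)$, which has degree $3$. So one of them is linear, say $\varphi:A\to B'$, and
$\varphi$ is onto. From $D(x)\varphi(x)=0$ we get $D(x)\varphi(x')=-D(x')\varphi(x)$. Hence $\Ker\varphi\subset\Ker D$, and
$\Ker D$ has codimension at most $4$ in $A$.

Let $x\in\Ker D$. Let $P$ be general, and let $b^*$ span $B'\cap\Ker a$. Since $Lb^*=\{0\}$, the singularity of $\bar A$ at
the point $(a,b^*,c)$ gives $\langle xb^*,Lc\rangle=0$, that is $xb^*\in\overline{B'}$. Besides, $xb^*$ vanishes on $C'$.
As $\rho=h$, we deduce that $xb^*=0$. Therefore $xB'=\{0\}$, and symmetrically $xC'=\{0\}$. It follows that
$\bar x\in Lb\oplus Lc$. That space is non-degenerate with dimension $2\sigma$, because $\ell=0$. Hence
$d(\Ker D)\leq\sigma=r-3$, and
$$e_A\leq4+\binom{r-2}{2}-r=\binom{r-3}{2}+1.$$
This contradicts our assumption.
\end{proof}

The dimension theorem is now proved.

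\section{Conclusion}

Two parts of the problem are not settled here. The first one is the exact value for small ranks. The constant $r_0$ can
be extracted from the proof, but we have not computed it, and the error terms of Lemma \ref{dominant} would make it large.
Below $r_0$, the answer lies between Corollary \ref{attained} and Theorem \ref{uniform}, and Remark \ref{small} shows that it
can exceed the former. It would be interesting to have the finite list of exceptional triples. The second one is the case
$\#\K\leq r$, in which the upper-rank may increase under an extension of scalars.

\end{document}
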